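\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\hU}{\widehat{U}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hn}{\widehat{\nabla}}
\newcommand{\oH}{\mathring{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{\bf A short proof of well-posedness\\ for linearized MHD contact discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Morando, Trakhinin and Trebeschi proved that the linearized problem for contact discontinuities in 2D ideal compressible magnetohydrodynamics (MHD) is well posed in $H^1$ under the Rayleigh--Taylor sign condition. We give a short proof, which does not use the sign condition and works equally in 3D. The front is extended into the plasma by its own transport equation, and a change of unknown preserving the total pressure removes it from the jump conditions. What remains follows from Friedrichs' theorem on the Cauchy problem. We also show by an example that the constant in the a priori estimate must depend on more regularity of the basic state than the original statement records.
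\end{abstract}

\section{Introduction}
\label{s1}

Smooth flows of an ideal compressible plasma obey the MHD system
\begin{equation}\label{mhd}
\left\{
\begin{array}{ll}
\dfrac{1}{\gamma p}\,\dfrac{{\rm d}p}{{\rm d}t}+\nabla\cdot v=0,&
\rho\,\dfrac{{\rm d}v}{{\rm d}t}+\nabla\bigl(p+\tfrac12|H|^2\bigr)-(H\cdot\nabla)H=0,\\[10pt]
\dfrac{{\rm d}H}{{\rm d}t}-(H\cdot\nabla)v+H\,\nabla\cdot v=0,\quad&
\dfrac{{\rm d}S}{{\rm d}t}=0,
\end{array}\right.
\end{equation}
with the constraint $\nabla\cdot H=0$ on the initial data. The unknown $U=(p,v,H,S)$ collects the pressure, velocity, magnetic field and entropy, and ${\rm d}/{\rm d}t=\partial_t+v\cdot\nabla$. The gas is polytropic: $\rho=Ap^{1/\gamma}e^{-S/\gamma}$ with $A>0$, $\gamma>1$. The vectors $x=(x_1,x')$, $v=(v_1,v')$ and $H=(H_1,H')$ lie in $\mathbb{R}^n$, where $n=2$ (planar flows) or $n=3$. With $\partial_0=\partial_t$, equations \eqref{mhd} form a symmetric system
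\[
\sum_{\alpha=0}^nA_\alpha(U)\partial_\alpha U=0,\qquad A_0={\rm diag}\,\bigl(1/(\gamma p),\rho I_n,I_n,1\bigr).
\]

A {\it contact discontinuity} is a surface $x_1=\varphi(t,x')$, with normal $N=(1,-\nabla'\varphi)$, which separates two smooth flows and on which
\[
[p]=0,\quad [v]=0,\quad [H]=0,\quad \partial_t\varphi=v\cdot N,\quad H\cdot N\neq0 .
\]
Brackets denote jumps; the entropy and the density are free to jump. For a planar discontinuity between constant states the linearized problem has a conserved energy \cite{BT}. For a variable basic state the front enters the linearized jump conditions, and these do not determine its gradient.

Morando, Trakhinin and Trebeschi \cite{MTT1} proved that the variable coefficients problem is well posed in $H^1$ when $n=2$ and the jump of the normal derivative of the pressure has the Rayleigh--Taylor sign. They estimate the boundary integrals of the differentiated system, where the sign gives control of $\partial_2\varphi$. For existence they introduce a noncharacteristic regularization, solve it through its dual problem, and repeat the estimates uniformly in the regularization parameter. The result was carried over to the nonlinear problem in \cite{MTT2} and to relativistic flows in \cite{Tr}. Trakhinin and Wang \cite{TW} treated the 3D problem with surface tension, again by regularization and duality.

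Wang and Xin \cite{WX} discovered that the nonlinear problem needs no sign condition, in 2D or 3D. They work in Lagrangian coordinates and construct solutions as inviscid limits. Their theorem does not concern the linear problem of \cite{MTT1}, whose basic state need not solve \eqref{mhd}, but we borrow their main observation: the frozen-in magnetic field controls the derivative of the flow map along field lines, and transversality turns this into regularity of the interface. Lemma \ref{lfront} and inequality \eqref{trace} below are a linear Eulerian version of it.

We prove the theorem of \cite{MTT1} by eliminating the front. Let $\psi$ be the extension of $\varphi$ that solves the kinematic boundary condition inside the plasma as well. We add to the unknown a term $\psi Z$ which makes the jump conditions homogeneous. Since the magnetic field is transversal, $Z$ can be chosen to carry {\it no total pressure}. Then $\psi$ enters the equations only through its derivatives along particle paths and field lines, and both are as regular as the unknown itself. The problem thus becomes a zero-order perturbation of a transmission problem with no front. This choice of $Z$ is related to the modified good unknown for the magnetic field in \cite{WX}, but it leaves no boundary integral to estimate. No dual problem is needed either, and the only result quoted from hyperbolic theory is Friedrichs' theorem for the Cauchy problem.

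Two further ingredients are standard: conormal derivatives (see \cite{Rauch}), and the recovery of missing normal derivatives from the divergence of the magnetic field and the entropy equation, as in \cite{YM,MTT1,MTT2}.

Section \ref{s2} states the problem and the theorem. Section \ref{s3} solves the transmission problem, and Section \ref{s4} completes the proof. Section \ref{s5} is not part of the proof. It justifies a correction to the list of parameters on which the constant in \cite{MTT1} depends.

\section{Linearized problem and main result}
\label{s2}

\subsection{Basic state}

Fix $T>0$ and set
\[
\Omega_T^\pm=\{t<T,\ \pm x_1>0\},\qquad \Omega_T=\Omega_T^+\cup\Omega_T^-,\qquad \Sigma_T=\{t<T,\ x_1=0\}.
\]
A function $u$ in a Sobolev space over $\Omega_T$ has two traces $u^\pm$ on $\Sigma_T$, and $[u]=u^+-u^-$. In \cite{MTT1} the domain $\Omega_T^-$ is reflected onto $\Omega_T^+$. We undo this reflection, so that $[\partial_1u]$ is an ordinary jump.

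The basic state is a pair $(\hU,\hat\varphi)$, with $\hU=(\hat p,\hat v,\hH,\widehat S)$, sufficiently smooth on each side of $\Sigma_T$ and such that
\begin{equation}\label{aK}
\|\hU\|_{W^2_\infty(\Omega_T)}+\|\hat\varphi\|_{W^3_\infty(\Sigma_T)}\leq K,\qquad |\hat\varphi|<1 .
\end{equation}
Its front is straightened by the substitution $x_1\mapsto x_1+\widehat\Psi$, where $\widehat\Psi=\chi(x_1)\hat\varphi(t,x')$ and $\chi\in C_0^\infty(\mathbb{R})$ is fixed, with $\chi=1$ on $[-1,1]$ and $|\chi'|<1/2$. The physical derivatives become the commuting operators
\[
\hat\partial_\alpha=\partial_\alpha-\frac{\partial_\alpha\widehat\Psi}{1+\partial_1\widehat\Psi}\,\partial_1,\qquad \hn=(\hat\partial_1,\ldots,\hat\partial_n).
\]
The derivatives along particle paths and along magnetic field lines are
\[
D=\hat\partial_0+\hat v\cdot\hn,\qquad M=\hH\cdot\hn .
\]
From now on $N=(1,-\nabla'\hat\varphi)$. For a vector $u$ we write $u_N=u\cdot N$ and $u_\tau=u'+u_1\nabla'\hat\varphi$, so that $N_\tau=0$. For $|x_1|<1$ we have $\hn=N\partial_1+(0,\nabla')$.

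As in \cite{MTT1}, we assume that
\begin{gather}
\hat\rho:=\rho(\hat p,\widehat S)\geq\bar\rho_0>0,\quad \hat p\geq\bar p_0>0\qquad\mbox{in }\Omega_T,\label{ahyp}\\
[\hat p]=0,\quad[\hat v]=0,\quad[\hH]=0,\quad\partial_t\hat\varphi=\hat v_N,\quad|\hH_N|\geq\bar\kappa_0>0\qquad\mbox{on }\Sigma_T,\label{abc}\\
D\hH-M\hat v+\hH\,\hn\cdot\hat v=0\qquad\mbox{in }\Omega_T.\label{aind}
\end{gather}
By \eqref{abc}, $M$ is transversal to $\Sigma_T$, whereas $D$ is tangent to it and equals $\partial_t+\hat v'\cdot\nabla'$ there. The induction equation \eqref{aind} gives
\begin{equation}\label{comm}
DM-MD=(D\hH-M\hat v)\cdot\hn=-(\hn\cdot\hat v)\,M .
\end{equation}

\begin{remark}
In \cite{MTT1} the condition $[\hH_N]=0$ is imposed only for $t\leq0$. This is equivalent, because the scalar product of \eqref{aind} with $N$ reads $D\hH_N+\hH_N\nabla'\cdot\hat v'=0$ on either side of $\Sigma_T$. It is also assumed there that $\hn\cdot\hH=0$ for $t\le 0$ and that $[\partial_1\hat v_N]=0$. We do not need these two conditions to solve the problem below.
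\end{remark}

\subsection{Linearized problem}

Written for Alinhac's good unknown \cite{Al}, which we again call $U=(p,v,H,S)$, the problem of \cite{MTT1} is
\begin{align}
&\cL U=f&&\mbox{in }\Omega_T,\label{P1}\\
&\bigl([p]+a\varphi,\ [v],\ [H_\tau]+b\varphi,\ D\varphi-c\varphi-v_N^+\bigr)=g&&\mbox{on }\Sigma_T,\label{P2}\\
&(U,\varphi)=0&&\mbox{for }t<0.\label{P3}
\end{align}
Here $a=[\partial_1\hat p]$, $b=[\partial_1\hH_\tau]$, $c=(\partial_1\hat v_N)^+$, and
\begin{equation}\label{L}
\cL U=\sum_{\alpha=0}^nA_\alpha(\hU)\hat\partial_\alpha U+\mathcal{C}U=
\begin{pmatrix}
(\gamma\hat p)^{-1}Dp+\hn\cdot v\\[2pt]
\hat\rho\,Dv+\hn p+\sum_j\hH_j\hn H_j-MH\\[2pt]
DH-Mv+\hH\,\hn\cdot v\\[2pt]
DS
\end{pmatrix}+\mathcal{C}U,
\end{equation}
with $\mathcal{C}U=\sum_\alpha(U\cdot\nabla_UA_\alpha)(\hU)\,\hat\partial_\alpha\hU$. The proof uses only that the matrix $\mathcal{C}$ is bounded in $W^1_\infty(\Omega_T)$. We record the smoothness of the two jumps by a constant $K_1$:
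\begin{equation}\label{aK1}
\|a\|_{W^2_\infty(\Sigma_T)}+\|b\|_{W^2_\infty(\Sigma_T)}\leq K_1 .
\end{equation}

\subsection{Main result}

\begin{theorem}\label{t1}
Let $n=2$ or $n=3$, and let the basic state satisfy \eqref{aK}--\eqref{aind} and \eqref{aK1}. For any $f\in H^1(\Omega_T)$ and $g\in H^{3/2}(\Sigma_T)$ vanishing for $t<0$, there is exactly one solution $(U,\varphi)\in H^1(\Omega_T)\times H^1(\Sigma_T)$ of \eqref{P1}--\eqref{P3}. It satisfies
\begin{equation}\label{main}
\|U\|_{H^1(\Omega_T)}+\|\varphi\|_{H^1(\Sigma_T)}\leq C\bigl\{\|f\|_{H^1(\Omega_T)}+\|g\|_{H^{3/2}(\Sigma_T)}\bigr\}
\end{equation}
with $C=C(K,K_1,\bar\rho_0,\bar p_0,\bar\kappa_0,T)$.
\end{theorem}

\begin{remark}
Theorem 3.1 of \cite{MTT1} is the case $n=2$ under the additional Rayleigh--Taylor condition $a\geq\epsilon>0$, with one difference. The basic state is assumed there to be sufficiently smooth, but $K$ is the only bound on its derivatives listed among the parameters of $C$. The proof in \cite{MTT1} does use second derivatives of $a$ and $b$, for instance when the boundary term $(\partial_2b)\,\varphi\,\partial_2v_2^+$ is integrated by parts. Proposition \ref{pex} shows that \eqref{main} is false if $K_1$ is left out of the list, even under the sign condition.
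\end{remark}

\begin{remark}
The restatement of the theorem in \cite{MTT2} drops hypothesis \eqref{aind}. Our proof relies on \eqref{aind} and does not cover that variant.
\end{remark}

\section{Well-posedness of the problem without the front}
\label{s3}

In Sections \ref{s3} and \ref{s4} all unknowns and source terms vanish for $t<0$. For $\lambda\geq1$ we use the norms
\[
\|u\|_0=\|e^{-\lambda t}u\|_{L^2},\qquad \|u\|_1=\|u\|_0+\|\nabla_{t,x}u\|_0,
\]
taken over the domain of $u$. Constants $C$ depend only on the parameters listed in Theorem \ref{t1}, and $\lambda$ is large in terms of these parameters. By Young's inequality for convolutions,
\begin{equation}\label{hardy}
\lambda\|u\|_0\leq\|\partial_tu\|_0 .
\end{equation}

\subsection{Cauchy problem and transport equations}

We use the following classical result; see \cite{Fr} and \cite[Chapter 4]{Met}.

\medskip\noindent
{\bf Friedrichs' theorem.} {\it Let $L=\sum_\alpha\cA_\alpha\partial_\alpha+\cB$ have bounded Lipschitz coefficients on $(-\infty,T)\times\mathbb{R}^n$, with $\cA_\alpha$ symmetric and $\cA_0\geq\nu I$, $\nu>0$. For $G\in L^2$ the equation $LW=G$ has a unique distributional solution $W\in L^2$, and
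\begin{equation}\label{fr}
\lambda\|W\|_0\leq C_0\|G\|_0\qquad\mbox{for }\lambda\geq C_0,
\end{equation}
where $C_0$ depends only on $\nu$ and on the $L^\infty$ norms of $\cB$ and $\sum_\alpha\partial_\alpha\cA_\alpha$. If $G\in H^1$, then $W\in H^1$.}

\medskip
The last assertion follows as usual by smoothing the coefficients and $G$ and applying \eqref{fr} to the differentiated system.

\begin{lemma}\label{ltr}
The following holds in each of the domains $\Omega_T^\pm$.

{\rm (a)} If a vector function $u\in L^2_{\rm loc}$ satisfies $|Du|\leq C|u|+G$ with $G\in L^2$, then $\lambda\|u\|_0\leq C\|G\|_0$.

{\rm (b)} If $\|c_0\|_{W^1_\infty}\leq C$ and $G\in H^1$, then $Du=c_0u+G$ has a unique solution $u\in L^2$, and $\lambda\|u\|_1\leq C\|G\|_1$. The trace of $u$ is the unique solution of the same equation on $\Sigma_T$.
\end{lemma}

\begin{proof}
The field $D$ has $W^2_\infty$ coefficients and is tangent to $\Sigma_T$. For $|t|\leq T$ its flow therefore gives bi-Lipschitz coordinates which preserve $t$, $\Omega_T^\pm$ and $\Sigma_T$, and in which $D=\partial_t$. In these coordinates Gronwall's lemma gives $|u|\leq C\int_0^t|G|\,ds$ in case (a). In case (b), $u=e^{\Lambda}\int_0^te^{-\Lambda}G\,ds$ with the Lipschitz function $\Lambda=\int_0^tc_0\,ds$, and the same formula holds on $\Sigma_T$. It remains to use \eqref{hardy} and the fact that $\int_0^t$ commutes with $\nabla_{t,x}$ on functions vanishing for $t<0$.
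\end{proof}

\subsection{Transmission problem}

\begin{proposition}\label{ptr}
For every $F\in H^1(\Omega_T)$ the problem
\begin{equation}\label{TP}
\cL U=F\quad\mbox{in }\Omega_T,\qquad [p]=0,\quad[v]=0,\quad[H_\tau]=0\quad\mbox{on }\Sigma_T
\end{equation}
has a unique solution $U=\mathcal{S}F\in H^1(\Omega_T)$, and $\lambda\|\mathcal{S}F\|_1\leq C\|F\|_1$.
\end{proposition}

\begin{proof}
{\it Step 1: a constant boundary matrix, and uniqueness.} Let $\oH(t,x')$ be the trace of $\hH$ on $\Sigma_T$, and put
\[
Q=p+\oH\cdot H,\qquad \Pi=QN-\oH_NH,\qquad W=(\Pi,v,Q,S).
\]
Since $|\oH_N|\geq\bar\kappa_0$, we can solve for $H$ and then for $p$. Thus $U=JW$, where $J(t,x')$ and its inverse are bounded in $W^2_\infty$. As $\Pi\cdot\oH=\oH_Np$ and $\Pi_\tau=-\oH_NH_\tau$, problem \eqref{TP} is equivalent to
\begin{equation}\label{TW}
\sum_\alpha\cA_\alpha\partial_\alpha W+\cB W=G\quad\mbox{in }\Omega_T,\qquad[\Pi]=[v]=0,
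\end{equation}
where the left-hand side is $J^{\sf T}\cL(JW)$ and $G=J^{\sf T}F$. The matrices $\cA_\alpha\in W^2_\infty(\Omega_T)$ are symmetric, $\cA_0$ is uniformly positive, and $\cB\in W^1_\infty(\Omega_T)$. By \eqref{L} and \eqref{abc}, on both sides of $\Sigma_T$
\[
\cA_1W\cdot W=2\bigl(Qv_N-\oH_N\,H\cdot v\bigr)=2\,\Pi\cdot v .
\]
So $\cA_1$ is Lipschitz across $\Sigma_T$, where it equals the constant matrix $E$ defined by $EW=(v,\Pi,0,0)$. For an $H^1$ solution of \eqref{TW}, the integrals over $\Sigma_T$ in the energy identities for $\Omega_T^+$ and $\Omega_T^-$ cancel. This proves uniqueness.

{\it Step 2: existence, with conormal derivatives.} Let $\sigma=\tanh x_1$, $X_1=\sigma\partial_1$, and $X_\beta=\partial_\beta$ for $\beta\neq1$. By Step 1,
\begin{equation}\label{A1}
|\cA_1-E|+|X_\beta\cA_1|\leq C|\sigma|,\qquad\beta=0,\ldots,n.
\end{equation}
We remove the jumps of the other coefficients with the cut-off $\zeta=\min(1,|x_1|/\ve)$:
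\[
\cA_0^\ve=\zeta\cA_0+(1-\zeta)I,\quad\cA_1^\ve=\cA_1,\quad\cA_j^\ve=\zeta\cA_j\ \ (j\geq2),\quad\cB^\ve=\zeta\cB .
\]
Friedrichs' theorem applies to the resulting operator $L^\ve$. It gives a solution $W^\ve\in H^1((-\infty,T)\times\mathbb{R}^n)$ of $L^\ve W^\ve=\zeta G$. The constant $C_0$ is independent of $\ve$, because $\zeta$ is not differentiated in $\sum_\alpha\partial_\alpha\cA^\ve_\alpha$.

Put $\cW^\ve=(W^\ve,X_0W^\ve,\ldots,X_nW^\ve)$. The equation and \eqref{A1} give
\begin{equation}\label{Ed1}
|\cA_1\partial_1W^\ve|+|E\partial_1W^\ve|\leq C\bigl(|G|+|\cW^\ve|\bigr).
\end{equation}
In the sense of distributions,
\[
L^\ve X_\beta W^\ve=X_\beta(\zeta G)-\sum_\alpha(X_\beta\cA^\ve_\alpha)\partial_\alpha W^\ve-(X_\beta\cB^\ve)W^\ve+\delta_{\beta1}\sigma'\cA_1\partial_1W^\ve .
\]
By \eqref{A1}, \eqref{Ed1} and $|\sigma\zeta'|\leq1$, the right-hand side is bounded by $C(|G|+|\nabla_{t,x}G|+|\cW^\ve|)$, uniformly in $\ve$. Hence \eqref{fr} yields $\lambda\|\cW^\ve\|_0\leq C(\|G\|_1+\|\cW^\ve\|_0)$. We absorb the last term and use \eqref{Ed1}, together with \eqref{hardy} for $G$:
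\begin{equation}\label{con}
\lambda\bigl(\|\cW^\ve\|_0+\|E\partial_1W^\ve\|_0\bigr)\leq C\|F\|_1 .
\end{equation}

Let $W$ be a weak $L^2$ limit of $W^\ve$ along a sequence $\ve\to0$. It satisfies \eqref{con}, so $W\in H^1_{\rm loc}(\Omega_T)$. It solves the system in \eqref{TW}, since nothing was modified for $|x_1|>\ve$. Finally, $EW^\ve$ is bounded in $H^1((-\infty,T)\times\mathbb{R}^n)$ by \eqref{con}, so $[\Pi]=[v]=0$.

{\it Step 3: the two missing derivatives.} Let $U=JW$ and $R=|\cW|+|E\partial_1W|$, so that $\lambda\|R\|_0\leq C\|F\|_1$. The only first derivatives of $W$ not bounded by $CR$ are $\partial_1Q$ and $\partial_1S$ in the region $|x_1|<1$. There
\[
\hn\cdot H=\bigl(|N|^2\partial_1Q-\partial_1\Pi_N\bigr)/\oH_N+\nabla'\cdot H'.
\]
Therefore, with $Y=(\hn\cdot H,\partial_1S)$,
\begin{equation}\label{full}
|U|+|\nabla_{t,x}U|\leq C(R+|Y|)\qquad\mbox{in }\Omega_T .
\end{equation}
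Apply $\hn\cdot{}$ to the third line of $\cL U=F$ and $\partial_1$ to the fourth. The second derivatives of $v$ cancel in $\hn\cdot(-Mv+\hH\,\hn\cdot v)$, and we obtain
\[
|DY|\leq C\bigl(|U|+|\nabla U|+|\nabla F|\bigr)\leq C\bigl(|Y|+R+|\nabla F|\bigr).
\]
Lemma \ref{ltr}(a) gives $\lambda\|Y\|_0\leq C\|F\|_1$, and \eqref{full} finishes the proof.
\end{proof}

\section{Well-posedness of the linearized problem}
\label{s4}

\subsection{Reduction to homogeneous boundary conditions}

The datum $g=(g_p,g_v,g_H,g_\varphi)$ has an extension to $H^2(\Omega_T)$ which vanishes for $t<0$ and has norm at most $C\|g\|_{H^{3/2}(\Sigma_T)}$. For example, continue $g$ past $t=T$, mollify it at scale $|x_1|$ with a kernel supported in $t>0$, and multiply by $\chi(x_1)$. Put
\[
\widetilde U=\bigl(g_p,\,-g_\varphi e_1,\,(0,g_H),\,0\bigr)\ \mbox{ in }\Omega_T^+,\qquad
\widetilde U=\bigl(0,\,-g_\varphi e_1-g_v,\,0,\,0\bigr)\ \mbox{ in }\Omega_T^-,
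\]
where $e_1=(1,0,\ldots,0)$. The pair $(\widetilde U,0)$ satisfies \eqref{P2}. After subtracting it we may assume that $g=0$, with $f$ replaced by $F=f-\cL\widetilde U$. The $H^1$ norms of $\widetilde U$ and $F$ are bounded by the right-hand side of \eqref{main}.

\subsection{Extension of the front}

In a strip $0<x_1<\delta$, with $\delta=\delta(K,\bar\kappa_0)\leq1$, we have $M=\hH_N\partial_1+\hH'\cdot\nabla'$ and $|\hH_N|\geq\bar\kappa_0/2$. Keep $t$ and $x_1$, and replace $x'$ by the point $y'$ at which the integral curve of $M$ through $(t,x)$ meets $\Sigma_T$. These coordinates are bi-Lipschitz, and in them $M=\hH_N\,\partial/\partial x_1$. Writing $u|_{x_1=0}=u-\int_0^{x_1}Mu/\hH_N$ and averaging over $x_1\in(0,\delta)$, we get
\begin{equation}\label{trace}
\|u^+\|_{H^1(\Sigma_T)}\leq C\bigl(\|u\|_{H^1(\Omega_T^+)}+\|Mu\|_{H^1(\Omega_T^+)}\bigr).
\end{equation}
We extend the coefficient $c$ to $\Omega_T^+$ as $c(t,y')$ times a smooth function of $x_1$ which equals $1$ at $0$ and vanishes for $x_1>\delta/2$. Then both $c$ and $Mc$ are bounded in $W^1_\infty(\Omega_T^+)$.

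For $U\in H^1(\Omega_T)$ we define $\psi=\psi_U$ by
\begin{equation}\label{psi}
D\psi=c\psi+v_N\qquad\mbox{in }\Omega_T^+ .
\end{equation}
By Lemma \ref{ltr}(b), the last boundary condition in \eqref{P2}, with $g=0$, says exactly that $\varphi$ is the trace of $\psi_U$.

\begin{lemma}\label{lfront}
If $U$ and $F=\cL U$ belong to $H^1(\Omega_T)$, then $\psi=\psi_U$ satisfies
\[
\lambda\|\psi\|_1+\|D\psi\|_1+\|M\psi\|_1\leq C\bigl(\|U\|_1+\|F\|_1\bigr).
\]
\end{lemma}

\begin{proof}
The first two terms are estimated by Lemma \ref{ltr}(b) and \eqref{psi}. Let $\simeq$ denote equality of distributions in $\Omega_T^+$ up to a linear combination of $\psi$, $U$ and $F$ with coefficients bounded in $W^1_\infty$. Eliminating $\hn\cdot v$ between the first and third lines of $\cL U=F$ gives
\[
D\eta\simeq Mv_N,\qquad\mbox{where}\quad\eta=H_N-\frac{\hH_N}{\gamma\hat p}\,p .
\]
On the other hand, by \eqref{comm} and \eqref{psi},
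\[
DM\psi\simeq Mv_N+c_0M\psi,\qquad\mbox{where}\quad c_0=c-\hn\cdot\hat v .
\]
So $\theta=M\psi-\eta\in L^2$ satisfies $D\theta\simeq c_0\theta$. Lemma \ref{ltr}(b) gives $\|\theta\|_1\leq C(\|U\|_1+\|F\|_1)$. The same bound is clear for $\eta$, and hence it holds for $M\psi=\theta+\eta$.
\end{proof}

\subsection{Removal of the front and proof of Theorem \ref{t1}}

The vector
\[
z(t,x')=(0,b)-\frac{a+\oH'\cdot b}{\oH_N}\,N
\]
is bounded in $W^2_\infty$ by \eqref{aK1}, and it satisfies $z_\tau=b$ and $\oH\cdot z=-a$. Put
\[
Z=(-\hH\cdot z,\ 0,\ z,\ 0)\qquad\mbox{in }\Omega_T^+,
\]
and extend products $\psi Z$ by zero to $\Omega_T^-$. The vector $Z$ has two properties.

First, let $\varphi$ be the trace of $\psi$. Then $U+\psi Z$ satisfies the jump conditions in \eqref{TP} if and only if $(U,\varphi)$ satisfies the first three conditions in \eqref{P2} with $g=0$.

Second, the velocity and the linearized total pressure $p+\hH\cdot H$ of $Z$ vanish. Thus $\hn\psi$ drops out when we substitute $\psi Z$ into \eqref{L}:
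\begin{equation}\label{key}
\cL(\psi Z)=(D\psi)\,A_0(\hU)Z-(M\psi)\,(0,z,0,0)+\psi\,\cL Z .
\end{equation}
All coefficients on the right are bounded in $W^1_\infty(\Omega_T^+)$.

Let $\mathcal{U}=\{U\in H^1(\Omega_T):\cL U=F\}$. This set is closed in $H^1(\Omega_T)$ and contains $\mathcal{S}F$. For $U\in\mathcal{U}$, identity \eqref{key} and Lemma \ref{lfront} show that $\cL(\psi_UZ)\in H^1(\Omega_T)$. We can therefore define $\mathcal{T}:\mathcal{U}\to\mathcal{U}$ by
\[
\mathcal{T}U=\mathcal{S}\bigl(F+\cL(\psi_UZ)\bigr)-\psi_UZ .
\]
By the first property of $Z$ and the uniqueness in Proposition \ref{ptr}, a pair $(U,\varphi)\in H^1(\Omega_T)\times H^1(\Sigma_T)$ solves the reduced problem if and only if $U$ is a fixed point of $\mathcal{T}$ and $\varphi$ is the trace of $\psi_U$.

Proposition \ref{ptr}, identity \eqref{key} and Lemma \ref{lfront} give, with $\psi=\psi_U$,
\begin{equation}\label{contr}
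\|\mathcal{T}U\|_1\leq\frac{C}{\lambda}\bigl(\|F\|_1+\|D\psi\|_1+\|M\psi\|_1+\lambda\|\psi\|_1\bigr)\leq\frac{C}{\lambda}\bigl(\|U\|_1+\|F\|_1\bigr).
\end{equation}
Fix $\lambda$ so that the last factor $C/\lambda$ is at most $1/2$. Since $\mathcal{T}U$ is linear in $(U,F)$, estimate \eqref{contr} with $F=0$ applies to differences. Hence $\mathcal{T}$ is a contraction. Its unique fixed point satisfies $\|U\|_1\leq\|F\|_1$. By Lemma \ref{lfront} and \eqref{trace}, the trace $\varphi$ of $\psi_U$ lies in $H^1(\Sigma_T)$, with norm at most $C\|F\|_1$. The weight $e^{-\lambda t}$ is comparable to $1$ on $[0,T]$, so \eqref{main} follows. Theorem \ref{t1} is proved.\qed

\section{Dependence of the constant on the basic state}
\label{s5}

In the following example the jump $b$ oscillates in resonance with a fast magnetosonic wave running along the front. The mechanism is the loss of regularity at glancing rays, familiar from the Neumann problem for the wave equation \cite{Ta}.

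\begin{proposition}\label{pex}
Let $n=2$, $f=0$ and $g=(0,0,0,g_\varphi)$, where $g_\varphi\in H^{3/2}(\Sigma_T)$ is nonzero and vanishes for $t<0$. There is a sequence of piecewise smooth basic states which satisfy all the hypotheses of \cite{MTT1}, with $a=1$ and with the same $K$, $\bar\rho_0$, $\bar p_0$, $\bar\kappa_0$, and for which the solutions of \eqref{P1}--\eqref{P3} are unbounded in $H^1(\Omega_T)\times H^1(\Sigma_T)$.
\end{proposition}

\begin{proof}
Take $\hat\varphi=0$. Let $P=1+\max(0,\arctan x_1)$ and $\hU_\infty=(P,0,e_1,\widehat S_\infty)$, where $\widehat S_\infty(x_1)$ is chosen so that the density is $\varrho=\gamma P+1$. For large $k$ set
\[
\vartheta=k(x_2-t),\qquad\omega=\frac{x_1^2}{2k}\,\chi(kx_1)\sin\vartheta .
\]
Let $\hU_k=\hU_\infty$ for $x_1<0$, and for $x_1>0$ let
\[
\hat p=P,\quad\hH=(1+\partial_2\omega,\,-\partial_1\omega),\quad\hat v=(0,\,\partial_2\omega/\hH_1),\quad\widehat S=\widehat S_\infty+1/k .
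\]
Derivatives of $\omega$ of order $j$ are $O(k^{j-3})$. So $\hU_k$ is bounded in $W^2_\infty(\Omega_T)$, and $\hU_k-\hU_\infty=O(1/k)$ in $W^1_\infty(\Omega_T)$. Since $\nabla\cdot\hH=0$, equation \eqref{aind} amounts to $\partial_t\hH=(-\partial_2,\partial_1)(\hat v_2\hH_1)$, which holds because $\partial_t\omega=-\partial_2\omega$. On $\Sigma_T$ we have $\hH=e_1$, $\hat v=\partial_1\hat v=0$ and
\[
a=1,\qquad b=-k^{-1}\sin\vartheta,\qquad c=0 .
\]
Thus all the hypotheses hold.

Suppose that the solutions $(U_k,\varphi_k)$ are bounded, and pass to a subsequence with a weak limit $(U_\infty,\varphi_\infty)$. Let $\cL_\infty$ be the operator \eqref{L} for $\hU_\infty$. Then $\cL_\infty U_k=O(1/k)$ in $L^2$. In terms of the components of $U_k$, put $u=p+H_1+\varrho v_2$ and $m=\gamma Pv_1-H_2$. We add the equations for $v_2$ and $H_1$ to $\gamma P$ times the equation for $p$, and we also combine the equations for $v_1$ and $H_2$. This gives, with errors in $L^2(\Omega_T)$,
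\begin{align}
(\partial_t+\partial_2)u+\partial_1m&=(\gamma-1)P'v_1+O(1/k),\label{e1}\\
\partial_tm&=-(\gamma P/\varrho)\,\partial_1p-\partial_1v_2+O(1/k).\label{e2}
\end{align}
By \eqref{P2}, $[m]=-k^{-1}\varphi_k\sin\vartheta$.

Fix $\phi_0\in C_0^\infty(\Sigma_T)$ and $\mu\geq1$, and let $\phi=\phi_0(t,x_2)\chi(\mu x_1)$. The $L^2$ norms of $\phi$ and of its derivatives in $t$ and $x_2$ are $O(\mu^{-1/2})$. Multiplying \eqref{e1} by $k\phi\sin\vartheta$ and integrating by parts in $\Omega_T^\pm$, we find
\begin{multline*}
\int_{\Sigma_T}\varphi_k\phi_0\sin^2\vartheta=\int_{\Omega_T}\bigl\{u\,(\partial_t+\partial_2)\phi+(\gamma-1)P'v_1\phi\bigr\}\,k\sin\vartheta\\
+\int_{\Omega_T}m\,\partial_1\phi\;k\sin\vartheta+O(\mu^{-1/2}),
\end{multline*}
uniformly in $k$. The first integral on the right is $O(\mu^{-1/2})$, as we see by writing $k\sin\vartheta=-\partial_2\cos\vartheta$ and integrating by parts.

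In the second integral we write $k\sin\vartheta=\partial_t\cos\vartheta$, integrate by parts in $t$, and use \eqref{e2}. We then integrate by parts in $x_1$, noting that $\partial_1\phi$ vanishes near $\Sigma_T$. For fixed $\mu$ the result is $\int(U_k\cdot\Theta)\cos\vartheta+O(1/k)$, with $\Theta\in C_0^\infty(\Omega_T)$ independent of $k$. This tends to zero, because $U_k$ is bounded in $H^1$.

The left-hand side tends to $\frac12\int\varphi_\infty\phi_0$. Letting $k\to\infty$ and then $\mu\to\infty$, we conclude that $\varphi_\infty=0$. Then $U_\infty$ solves \eqref{TP} for $\cL_\infty$ with $F=0$, so $U_\infty=0$. The last boundary condition now gives $g_\varphi=0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989), 173--230.

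\bibitem{BT} A. Blokhin, Y. Trakhinin, Stability of strong discontinuities in fluids and MHD, in: Handbook of Mathematical Fluid Dynamics, vol. 1, North-Holland, Amsterdam, 2002, 545--652.

\bibitem{Fr} K. O. Friedrichs, Symmetric hyperbolic linear differential equations, Comm. Pure Appl. Math. 7 (1954), 345--392.

\bibitem{Met} G. M\'etivier, Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems, Edizioni della Normale, Pisa, 2008.

\bibitem{MTT1} A. Morando, Y. Trakhinin, P. Trebeschi, Well-posedness of the linearized problem for MHD contact discontinuities, J. Differential Equations 258 (2015), 2531--2571; arXiv:1311.6373.

\bibitem{MTT2} A. Morando, Y. Trakhinin, P. Trebeschi, Local existence of MHD contact discontinuities, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1612.04123.

\bibitem{Rauch} J. Rauch, Symmetric positive systems with boundary characteristic of constant multiplicity, Trans. Amer. Math. Soc. 291 (1985), 167--187.

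\bibitem{Ta} D. Tataru, On the regularity of boundary traces for the wave equation, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 26 (1998), 185--206.

\bibitem{Tr} Y. Trakhinin, Local existence of contact discontinuities in relativistic magnetohydrodynamics, arXiv:2001.03973.

\bibitem{TW} Y. Trakhinin, T. Wang, Nonlinear stability of MHD contact discontinuities with surface tension, Arch. Ration. Mech. Anal. 243 (2022); arXiv:2105.04977.

\bibitem{WX} Y. Wang, Z. Xin, Existence of multi-dimensional contact discontinuities for the ideal compressible magnetohydrodynamics, Comm. Pure Appl. Math. 77 (2024); arXiv:2112.08580.

\bibitem{YM} T. Yanagisawa, A. Matsumura, The fixed boundary value problems for the equations of ideal magnetohydrodynamics with a perfectly conducting wall condition, Comm. Math. Phys. 136 (1991), 119--140.

\end{thebibliography}

\end{document}
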